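# Castelnuovo–Mumford regularity of smooth threefolds of large degree in $\mathbb P^5$, and the optimal bound in higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^{n+2}$ be a smooth nondegenerate complex variety of dimension $n\ge3$ and degree $d$. For $n=3$, Kwak proved that $\operatorname{reg}(X)\le d-1$, and that $\operatorname{reg}(X)\le d-3$ if $X$ lies on no quadric. It is shown here that $\operatorname{reg}(X)\le0.73\,d$ for every smooth threefold of large degree in $\mathbb P^5$. For $n\ge4$ and large $d$ we obtain the optimal bound $\operatorname{reg}(X)\le\lfloor d/2\rfloor+1$, with equality exactly when $X$ lies on a quadric. The same holds for threefolds of large degree lying on a hypersurface of degree at most $\sqrt{d/3}$.

## 0. Introduction

Let $X$ be a smooth, irreducible, nondegenerate variety of dimension $n$ and degree $d$ in $\mathbb P=\mathbb P^{n+2}$ over $\mathbb C$. One calls $X$ *$k$-normal* if $H^1(\mathcal I_X(k))=0$, and *$m$-regular* if $H^i(\mathcal I_X(m-i))=0$ for all $i\ge1$. The least such $m$ is $\operatorname{reg}(X)$. It bounds the degrees of the generators of the ideal of $X$.

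**Regularity conjecture in codimension two** ([EG], [GLP]). $\operatorname{reg}(X)\le d-1$.

This was proved for curves in [GLP] and for smooth surfaces in [P], [L1]. It fails for singular varieties [MP]. Kwak [K] proved it for smooth threefolds in $\mathbb P^5$, with equality only for $d=3,4$. He showed that $\operatorname{reg}(X)=\lfloor d/2\rfloor+1$ if $X$ lies on a quadric, and that $\operatorname{reg}(X)\le d-3$ otherwise. Niu and Park [NP] extended the bound $d-1$ to normal threefolds with Cohen–Macaulay Du Bois singularities. In any dimension, Alzati [Al] bounded $\operatorname{reg}(X)$ by $d$ plus a constant depending on $n$.

All these general bounds have leading term $d$. In view of the varieties on quadrics, the best bound one can hope for when $n\ge3$ is $\lfloor d/2\rfloor+1$. Our aim is to lower the leading coefficient for all threefolds, and to reach this optimal bound in higher dimension.

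**Theorem 1.** *There is a constant $d_0$ such that every smooth threefold $X\subset\mathbb P^5$ as above of degree $d\ge d_0$ satisfies $\operatorname{reg}(X)\le0.73\,d$.*

**Theorem 2.** *For each $n\ge3$ there is a constant $d_0(n)$ with the following property. Let $X\subset\mathbb P^{n+2}$ be as above, of degree $d\ge d_0(n)$. If $n=3$, assume that $X$ lies on a hypersurface of degree at most $\sqrt{d/3}$. Then*
$$\operatorname{reg}(X)\le\lfloor d/2\rfloor+1,$$
*with equality if and only if $X$ lies on a quadric.*

**Corollary 3.** *A smooth nondegenerate threefold of degree $d\ge d_0$ in $\mathbb P^5$ is $k$-normal for all $k\ge0.73\,d-1$. For each $r$, the smooth nondegenerate threefolds in $\mathbb P^5$ with $\operatorname{reg}(X)\ge d-r$ form finitely many families.*

We have not been able to remove the extra hypothesis for $n=3$ in Theorem 2, and we have not computed the constants $d_0$.

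The proofs do not use the generic projection method of [L1] and [K]. We show instead that, up to an error $O(\sqrt d)$, the regularity is bounded by an invariant measuring how often curves can meet $X$ (Theorem 2.2). We then bound this invariant by playing Castelnuovo's method against lower bounds for the sectional genus.

## 1. Basic background

From now on $n\ge3$. We write $H$ for the hyperplane class, $N$ for the normal bundle and $g$ for the sectional genus. Let $s\ge2$ be the least degree of a hypersurface containing $X$, and let $F$ be the (irreducible) equation of such a hypersurface. The bundle $N(-1)$ is globally generated. Put
$$D=c_1(N(-1))=K_X+(n+1)H,\qquad c=D\cdot H^{n-1}/d .$$
Then $g-1+d=dc/2$. The self-intersection formula $c_2(N)=dH^2$ gives
$$c_2:=c_2(N(-1))=(d-1)H^2-DH .$$
Since $D$ is nef, the Hodge inequalities [L2, §1.6] give $D^iH^{n-i}\le dc^i$.

**Theorem 1.1** ([L2, 9.1.18, 9.4.1]). *Let $Y$ be smooth and projective. Let $\Delta$ be a $\mathbb Q$-divisor on $Y$ with simple normal crossing (snc) support and coefficients in $[0,1)$.*

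1. *If $L$ is a line bundle with $L-\Delta$ ample, then $H^i(\omega_Y\otimes L)=0$ for $i>0$.*
2. *If $\mu:Y'\to Y$ is a log resolution of $\Delta$, then $R\mu_*\,\omega_{Y'}(-\lfloor\mu^*\Delta\rfloor)=\omega_Y$.*

**Lemma 1.2** ([Mu, Lecture 14]). *If a general hyperplane section of a variety $Y$ is $(m+1)$-regular, then $\operatorname{reg}(Y)\le m+1+h^1(\mathcal I_Y(m))$.*

**Theorem 1.3** (see [Mi]). *Let $C,C'\subset\mathbb P^3$ be locally Cohen–Macaulay curves linked by surfaces of degrees $s$ and $t$. Then $h^1(\mathcal I_C(j))=h^1(\mathcal I_{C'}(s+t-4-j))$, and*
$$p_a(C)-p_a(C')=(\deg C-\deg C')(s+t-4)/2 .$$

**Theorem 1.4** (Barth–Larsen and Serre; see [L2, §3.2], [OSS, I.5]). *We have $b_1(X)=0$. If $n\ge4$, then $D=cH$ with $c\in\mathbb Z$, and there is an exact sequence*
$$0\to\mathcal O_{\mathbb P}(-1)\to\mathcal E\to\mathcal I_X(c+1)\to0,$$
*where $\mathcal E$ is a rank two bundle with Chern classes $c$ and $d-c-1$.*

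**Theorem 1.5** ([K, 2.1, 2.9, 2.10]). *If $s=2$, then $\operatorname{reg}(X)=\lfloor d/2\rfloor+1$.*

**Lemma 1.6.** $s\le(n+2)\sqrt d$.

*Proof.* Cutting with hyperplanes gives $h^0(\mathcal O_X(j))\le d\binom{j+n}{n}$. For $j=s-1$ the left side is at least $\binom{j+n+2}{n+2}$. Hence $(s+n)(s+n+1)\le(n+1)(n+2)d$. ∎

The next two lemmas use the positivity of $N(-1)$, in the manner of [HS], [BOSS] and [EFG]. Define the Segre classes by $S_0=1$, $S_1=D$ and $S_i=DS_{i-1}-c_2S_{i-2}$.

**Lemma 1.7.** *For $2\le i\le n$,*
$$S_iH^{n-i}\ge0,\qquad(s-1)S_{i-1}H^{n-i+1}\ge c_2S_{i-2}H^{n-i}.\tag{1.7.1}$$
*Consequently the following hold as $d\to\infty$, with $n$ fixed.*

1. *If $s$ is fixed, then $c\ge d/s+s-2-O(1/d)$.*
2. *If $s\to\infty$ and $s^2/d\to y$, then $c\ge d/s+(\rho(y)-o(1))s$, where $\rho(y)=2/(1+\sqrt{1+4y})$.*

*Proof.* The tautological class $\zeta$ on $\mathbb P(N(-1))$ is nef, and $\zeta^{i+1}$ pushes forward to $S_i$. This gives the first inequality. By the minimality of $s$, the differential of $F$ is a nonzero section of $N^*(s)=N(-1)\otimes\mathcal O((s-1)H-D)$. So $\zeta+(s-1)H-D$ is effective, and intersecting it with $\zeta^iH^{n-i}$ gives the second.

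Take $i=3$ and use $D^2H^{n-2}\le dc^2$. We get
$$c^2\ge pc+q,\qquad p=d/s-1,\quad q=(1-1/s)(d-1).\tag{1.7.2}$$
Thus $c\ge p+2q/(p+\sqrt{p^2+4q})$, which yields (1) and (2). ∎

**Lemma 1.8.** *If $n=3$, then $c^2\ge(23/11-o(1))\,d$ as $d\to\infty$.*

*Proof.* We may assume $c=O(\sqrt d)$, so that $D^iH^{3-i}=O(d^{1+i/2})$. From $c(T_X)=(1+H)^6/(1+D+2H+dH^2)$ we find
$$-c_3(T_X)=D^3-2d\,DH^2+O(d^2),\qquad-24\chi(\mathcal O_X)=D^3-d\,DH^2+O(d^2).$$
In the same way, a smooth hyperplane section $S$ has $c_2(T_S)=O(d^2)$. Since $b_1(S)=b_1(X)=0$, we have $b_2(X)\le b_2(S)=O(d^2)$. Now
$$2+2b_2(X)-c_3(T_X)=b_3(X)\ge2h^3(\mathcal O_X)\ge-2\chi(\mathcal O_X).$$
Therefore $11dc^3\ge11D^3\ge23d^2c-O(d^2)$. As $c\to\infty$ by (1.7.2), the lemma follows. ∎

## 2. Castelnuovo–Mumford Regularity for Smooth Threefolds of Large Degree

**Examples 2.0.** Let $a\ge2$. A complete intersection of type $(2,a)$ has degree $2a$ and regularity $a+1$. By [Kl], a general map $\mathcal O(-a-1)^2\to\mathcal O(-2)\oplus\mathcal O(-a)^2$ on $\mathbb P^5$ drops rank along a smooth threefold. This threefold has degree $2a-1$ and regularity $a$. So the value $\lfloor d/2\rfloor+1$ occurs for threefolds of every degree $d\ge3$.

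We begin with hypersurfaces of fixed degree. The first half of the next proof follows Ellia, Franco and Gruson [EFG], who showed that in this situation the genus varies in a bounded interval and the biliaison classes are bounded.

**Proposition 2.1.** *For fixed $n$ and $s$, we have $\operatorname{reg}(X)\le d/s+O(1)$.*

*Proof.* Let $X_k$ be a general linear section of dimension $k$. Put $C=X_1$ and $\epsilon(j)=h^1(\mathcal I_{X_0}(j))$. The points $X_0$ lie on an irreducible plane curve of degree $s$. By Bézout's theorem,
$$\epsilon(j)=d-sj+s(s-3)/2\qquad\text{for }s\le j<d/s .$$
Moreover $\epsilon(j)$ decreases strictly until it vanishes. Hence $\epsilon(m)=0$ for some $m=d/s+O(1)$, and
$$\textstyle\sum_{j\ge0}\epsilon(j)=d^2/(2s)+d(s-2)/2+O(1).$$
We have $h^0(\mathcal O_C(m))=md+1-g$, while the Hilbert function of $C$ at $m$ is at least $\sum_{j=0}^m(d-\epsilon(j))$. By Lemma 1.7(1),
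$$0\le h^1(\mathcal I_C(m))\le\textstyle\sum_{j\ge0}\epsilon(j)-dc/2\le O(1).$$
Thus $g=d^2/(2s)+d(s-4)/2+O(1)$, and $\operatorname{reg}(C)\le d/s+O(1)$ by Lemma 1.2.

We can therefore link $C$ by $F$ and a surface of degree $d/s+O(1)$. The residual curve is empty or, by Theorem 1.3, has bounded degree and genus. Such locally Cohen–Macaulay curves form a bounded family. By Theorem 1.3 again, the following statement holds for $k=1$:

> $\operatorname{reg}(X_k)\le d/s+O(1)$, and $\bigoplus_jH^1(\mathcal I_{X_k}(j))$ has length $O(1)$ and is concentrated in degrees $d/s+O(1)$.

It passes from $k$ to $k+1$ by Lemma 1.2 and the inequality $h^1(\mathcal I_{X_{k+1}}(j))\le\sum_{i\le j}h^1(\mathcal I_{X_k}(i))$. ∎

For the general case we need a new invariant. Let $\gamma:\Gamma\to\mathbb P$ be a nonconstant map from a smooth connected projective curve. Put
$$\lambda(\gamma)=\begin{cases}\operatorname{length}\gamma^{-1}(X)&\text{if }\gamma(\Gamma)\not\subset X,\\ \deg\gamma^*N&\text{if }\gamma(\Gamma)\subset X,\end{cases}\qquad\qquad\tau=\sup_\gamma\frac{\lambda(\gamma)}{\deg\gamma^*H}.$$
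This is a variant of the $s$-invariant of [CEL]. The argument of [BEL] bounds $\operatorname{reg}(X)$ by about $2\tau$. The next theorem removes the factor $2$.

**Theorem 2.2.** $\operatorname{reg}(X)\le\tau+(n+2)s$.

*Proof.* Replacing $\tau$ by a slightly larger number with the same integer part, we may assume that it is rational. Note that $\tau H-c_1(N)$ is nef. Hence so is $N^*(\tau)=N\otimes\det N^*(\tau)$.

Let $f:Y\to\mathbb P$ be a morphism from a smooth irreducible projective variety, and write $H$ also for $f^*H$. For a line bundle $L$ on $Y$, put
$$\mathbb H^i(Y,L)=\mathbb H^i(Y,\ \mathbf Lf^*\mathcal I_X\otimes\omega_Y\otimes L).$$
Call $L$ *$m$-positive* if $L\equiv mH+A+\Delta$, with $A$ an ample $\mathbb Q$-divisor and $\Delta$ as in Theorem 1.1. In that case
$$H^i(\omega_Y\otimes L\otimes B)=0\quad(i>0)\quad\text{for every line bundle $B$ with $B+mH$ nef.}\tag{2.2.1}$$

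We are free to replace $Y$ by a log resolution $\mu:Y'\to Y$, and $L$ by $\mu^*L-\lfloor\mu^*\Delta\rfloor$. By Theorem 1.1(2), this changes neither the groups $\mathbb H^i(Y,L(j))$ nor the multiplication maps between them. It preserves $m$-positivity, because $\mu^*A$ minus a small effective exceptional divisor is ample.

**Lemma 2.3.** *Let $j$ be the multiplicity of $F$ at a general point of $f(Y)$, and put $e=s-j$. If $L$ is $(\tau+1)$-positive, there is a form $\Phi$ of degree $e$ with $f^*\Phi\ne0$ such that*
$$\Phi:\mathbb H^i(Y,L)\to\mathbb H^i(Y,L(e))$$
*is zero for all $i>0$.*

*Proof.* If $f(Y)\not\subset X$, we may assume that $\mathcal I_X\mathcal O_Y=\mathcal O_Y(-G)$ is invertible. Choose a general $v\in\mathbb C^{n+3}$. Differentiation in the direction $v$ defines a map $\partial_v:N^*\to\mathcal O_X(-1)$, and these maps generate $N(-1)$ as $v$ varies. Put $\Phi=\partial_v^jF$, so that $f^*\Phi\ne0$, and write $M=\omega_Y\otimes L$.

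We first find a subscheme $Z\subset Y$, empty or of codimension two, such that every form vanishing on $Z$ acts as zero.

*Case I: $f(Y)\subset X$.* By the local Koszul resolution of $\mathcal I_X$, the cohomology sheaves of $\mathbf Lf^*\mathcal I_X$ are $f^*N^*$ in degree $0$ and $f^*\det N^*$ in degree $-1$. Let $Z$ be the zero scheme of $f^*\partial_v$. There is an exact sequence
$$0\to f^*\det N^*\otimes\mathcal O(1)\to f^*N^*\to\mathcal I_Z(-1)\to0 .$$
By (2.2.1), for $i>0$ we have $\mathbb H^i(Y,L)\cong H^i(\mathcal I_Z\otimes M(-1))$. This is a quotient of $H^{i-1}(\mathcal O_Z\otimes M(-1))$.

*Case II: $f(Y)\not\subset X$.* The pulled-back Koszul resolution stays exact, so $\mathbf Lf^*\mathcal I_X=f^*\mathcal I_X$. Define $T$ by
$$0\to T\to f^*\mathcal I_X\to\mathcal O_Y(-G)\to0 .$$
Locally, choose equations $f_1,f_2$ of $X$ such that $f^*f_1$ defines $G$, and write $f^*f_2=u\,f^*f_1$. Then $T\cong\mathcal O_G$, generated by $f_2-uf_1$. Hence $T$ is a line subbundle of the pull-back of $N^*$ to $G$.

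Since $v$ is general, $\partial_v$ is nonzero on $T$ at each generic point of $G$. As $G$ has no embedded points, we obtain
$$0\to T\xrightarrow{\partial_v}\mathcal O_G(-1)\to\mathcal O_Z(-1)\to0$$
with $Z$ empty or of codimension two.

The class $\tau H-G$ is nef. On curves not mapping into $X$ this is the definition of $\tau$, and on the other curves $\mathcal O(-G)$ is a quotient of $f^*N^*$. By (2.2.1), the sheaves $M(-G)$ and $\mathcal O_G\otimes M(-1)$ have no higher cohomology. So $\mathbb H^i(Y,L)$ is again a quotient of $H^{i-1}(\mathcal O_Z\otimes M(-1))$.

In both cases the maps commute with multiplication by forms. It remains to show that $\Phi$ vanishes on the scheme $Z$. Let $y\in Z$, and let $x$ be a lift of $f$ to $\mathbb C^{n+3}\setminus0$ near $y$. Let $f_1,f_2$ be forms defining $X$ near $f(y)$, ordered as above in Case II. Define $\varphi_1,\varphi_2\in\mathcal O_{Y,y}[[t]]$ by

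- $\varphi_i=f_i(x+tv)/t$ in Case I;
- $\varphi_1=f_1(x+tv)$ and $\varphi_2=\big(f_2(x+tv)-uf_1(x+tv)\big)/t$ in Case II.

Modulo $t$ these generate the ideal of $Z$. Thus $t,\varphi_1,\varphi_2$ is a regular sequence, and $t$ is a nonzerodivisor modulo $(\varphi_1,\varphi_2)$. Since $F$ vanishes on $X$,
$$t^j\big(\Phi(x)/j!+O(t)\big)=F(x+tv)\in(\varphi_1,\varphi_2).$$
Cancelling $t^j$ and putting $t=0$ gives $\Phi(x)\in\mathcal I_Z$. ∎

**Claim.** *If $\dim f(Y)\le w$ and $L$ is $(\tau+1+ws)$-positive, then $\mathbb H^i(Y,L)=0$ for $i>0$.*

*Proof of Claim.* We use induction on $w$. If $w=0$, then $\mathbf Lf^*\mathcal I_X$ is a sum of trivial bundles placed in degrees $\le0$, and (2.2.1) applies.

Let $w\ge1$ and $m=\tau+1+ws$. Apply Lemma 2.3 to $L(-e)$, and let $R$ be the divisor of $f^*\Phi$. For $i>0$, the group $\mathbb H^i(Y,L)$ then injects into the $i$-th hypercohomology of $\mathbf Lf^*\mathcal I_X\otimes^{\mathbf L}(\omega_Y\otimes L)|_R$.

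We filter $\mathcal O_R$ by the usual tie-breaking device. After blowing up, $R+\Delta$ has snc support. Move small general multiples of the components of $R$ from $A$ to $\Delta$. Then, as $\alpha$ goes from $0$ to $1$, the divisor $R_\alpha=\lfloor\Delta+\alpha R\rfloor$ grows from $0$ to $R$ by one prime divisor at a time.

If $Y'$ is added at the value $\alpha$, the corresponding graded piece of $(\omega_Y\otimes L)|_R$ is $\omega_{Y'}\otimes L'$, where
$$L'=(L-R_\alpha)|_{Y'}\equiv\big((m-\alpha e)H+A+\{\Delta+\alpha R\}\big)|_{Y'} .$$
The fractional part does not contain $Y'$, so $L'$ is $(m-s)$-positive. Also $\dim f(Y')\le w-1$, because $\Phi$ vanishes on $f(Y')$ but not on $f(Y)$. By induction $\mathbb H^i(Y',L')=0$ for $i>0$, and the Claim follows. ∎

To finish the proof of Theorem 2.2, take $Y=\mathbb P$ and $L=\mathcal O(k+n+3)$. The Claim gives $H^i(\mathcal I_X(k))=0$ for $i>0$ and $k>\tau+(n+2)(s-1)$. Also $H^{n+2}(\mathcal I_X(k))=0$ for $k\ge0$. Hence $X$ is $(\lfloor\tau\rfloor+(n+2)s)$-regular. ∎

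We now bound $\tau$. Fix a point $p\in\mathbb P$ and an integer $a\ge1$. A general plane through $p$ meets $X\setminus\{p\}$ in a set $Z$ of $d$ points, or of $d-1$ points if $p\in X$. Let $\epsilon(j)$ be $|Z|$ minus the number of conditions that $Z$ imposes on plane curves of degree $j$ with multiplicity at least $a$ at $p$.

**Proposition 2.4.** *Let $\gamma:\Gamma\to\mathbb P$ have degree $\delta>0$, and let $p$ be a general point of its image. Then*
$$\frac{dc}2+(a-1)\Big(\frac{\lambda(\gamma)}\delta-2\Big)\le ad+\sum_{j\ge a}\epsilon(j).$$

*Proof.* Let $\Lambda$ be a general line. It misses $X$ and $\gamma(\Gamma)$. Projection from $\Lambda$ identifies $\mathbb P\setminus\Lambda$ with the total space of $\mathcal O_{\mathbb P^n}(1)^2$. The map $X\to\mathbb P^n$ is finite and flat, with relative dualizing sheaf $\mathcal O(D)$. The direct image of $\mathcal O_X$ has first Chern class $1-g-d=-dc/2$.

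Pull this back along $\Gamma\to\mathbb P^n$, and put $\mathcal H=\gamma^*\mathcal O(1)$. We obtain a Gorenstein curve $C$ in the total space of $\mathcal H^{\oplus2}$. The projection $\pi:C\to\Gamma$ is finite and flat, and $\deg\pi_*\mathcal O_C=-\delta dc/2$. The general fibre of $\pi$ is reduced, so $C$ is reduced.

The map $\gamma$ gives a section $\Gamma_0$ of $\mathcal H^{\oplus2}$. After a translation, $\Gamma_0$ is defined by the vanishing of the fibre coordinates $x,y$. Let $C'$ be the union of the components of $C$ other than $\Gamma_0$. Put $\mathfrak a=(x,y)\mathcal O_{C'}$ and $k=\operatorname{length}(\mathcal O_{C'}/\mathfrak a)$.

If $\gamma(\Gamma)\not\subset X$, then $C'=C$ and $k=\lambda(\gamma)$. Otherwise $C=C'\cup\Gamma_0$, and $\deg\pi_*\mathcal O_{C'}=\deg\pi_*\mathcal O_C+k$. In this case the formula $\omega_{\Gamma_0}=\mathcal I_{C'/C}\otimes\omega_C$ gives $k=\deg\gamma^*D=\lambda(\gamma)-2\delta$.

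We claim that $\mathfrak a^a$ has colength at least $ak$. This is a local question, and we may assume that $x$ is a nonzerodivisor. Then $\mathfrak a^i/x\mathfrak a^i$ has the same length as $\mathcal O/(x)$. Multiplication by $y^i$ maps $\mathfrak a/(x)$ onto $\mathfrak a^{i+1}/x\mathfrak a^i$. Hence $\mathfrak a^i/\mathfrak a^{i+1}$ is at least as long as $\mathcal O/\mathfrak a$, which proves the claim. In both cases, therefore,
$$\deg\pi_*\mathfrak a^a\le-\delta dc/2-(a-1)(\lambda(\gamma)-2\delta).$$

Now consider the fibre through $p$. Among the monomials in $x,y$ of degree at least $a$, choose a basis of the functions on $Z$, taking the lowest degrees first. Exactly $\epsilon(j)$ of the chosen monomials have degree greater than $j$. So their degrees add up to $a|Z|+\sum_{j\ge a}\epsilon(j)$.

A monomial of degree $i\ge a$ defines a map $\mathcal H^{-i}\to\pi_*\mathfrak a^a$. The sum of these maps over the chosen monomials is generically an isomorphism. Thus $\deg\pi_*\mathfrak a^a\ge-\delta\big(ad+\sum_{j\ge a}\epsilon(j)\big)$, and the proposition follows. ∎

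The next estimate adapts the Halphen–Gruson–Peskine bound [GP] to curves with an assigned multiple point. Step 1 is a variant of Laudal's lemma [La]. Counts of generators like the one in Step 2 go back to Dubreil and Campanella [Ca].

**Proposition 2.5.** *Let $0<\sigma\le s$ and put $q(x)=d-ax-x^2/2$. There are numbers $0\le l\le u$ with $q(u)\ge0$ such that $\sum_{j\ge a}\epsilon(j)\le d+\Psi(u,l)$, where*
$$\Psi(u,l)=\int_0^uq(x)\,dx+\frac{q(u)^2}{2\sigma}+\frac{\sigma l^2}8-\frac{l^3}{12}.$$

*Proof.* Let $p=(0:\dots:0:1)$. Parametrize the planes through $p$ by $(x,y,z)\mapsto(xA+yB,z)$, with $A,B\in\mathbb C^{n+2}$. Let $\hat X$ be the affine cone over $X$. The set
$$\{(A,B,x,y,z):\ (x,y)\ne0,\ (xA+yB,z)\in\hat X\}$$
is an affine bundle over $\hat X\times(\mathbb C^2\setminus0)$. Its ideal $\mathfrak p$ is therefore prime, and it is stable under the derivations $\theta_i=y\,\partial/\partial A_i-x\,\partial/\partial B_i$.

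Put $K=\mathbb C(A,B)$ and $R=K[x,y,z]$. Then $\mathfrak pR$ is the ideal of $Z$ in the generic plane. Put $J=\mathfrak pR\cap(x,y)^a$. For $j\ge a-1$ we have $\epsilon(j)=\deg(R/J)-\dim(R/J)_j$.

Let $t$ be the initial degree of $J$, and put $u=t-a\ge0$. Let $P\in\mathfrak pR$ be an irreducible factor of a nonzero element of $J_t$. Let $r$ be its degree and $m$ its multiplicity at $p$. With $a'=\max(a-m,0)$, we have $J\cap(P)=P\cdot(x,y)^{a'}$ and $t=r+a'$. Let $b\ge t$ be the least degree with $J_b\not\subset(P)$.

*Step 1: if $b\ge t+2$, then $r\ge s$.* Normalize $P$ to be an irreducible polynomial in $A,B,x,y,z$. The forms $x^{a'}\theta_iP$ and $y^{a'}\theta_iP$ lie in $J_{t+1}\subset(P)$. So $P$ divides $\theta_iP$, in the polynomial ring by Gauss's lemma. Since $\theta_i$ lowers the degree in $(A,B)$, we get $\theta_iP=0$ for all $i$.

Thus, where $(x,y)\ne0$, the polynomial $P$ is a regular function of $(xA+yB,z,x,y)$. This function extends across the codimension two locus $x=y=0$. Hence
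$$P=\sum x^iy^j\,\Phi_{ij}(xA+yB,z)$$
with forms $\Phi_{ij}$ of degree $r-i-j$. Each $\Phi_{ij}$ vanishes on $X$, so $r\ge s$.

*Step 2: the Hilbert function.* Let $\bar J$ be the image of $J$ modulo a general linear form. It is an ideal in two variables. Its codimension in degree $j\ge a$ is $h(j)=\epsilon(j-1)-\epsilon(j)$. For $t\le j<b$ we have $J_j=(P\cdot(x,y)^{a'})_j$, so $h(j)=r$.

Multiplying a nonzero space of binary forms by all linear forms raises its dimension by at least one. It raises it by at least two if the space is proper and has no common factor. The spaces $\bar J_j$ with $j\ge b$ have no common factor. So if $e\ge b$ is least with $h(e)=0$, then $h$ decreases strictly on $[b,e]$.

Localizing at $p$ shows that $J$, and hence $\bar J$, has at least $a+1$ minimal generators. All of them have degree at most $e$. Counting dimensions from degree $t$ to degree $e$ gives
$$e+1=\dim\bar J_e\ge(a+1)+(e-t)+(e-b).$$
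In other words, $l:=e-b\le u$.

*Step 3: summation.* For $a-1\le j<t$ we have $J_j=0$, so $\epsilon(j)\le q(j+1-a)$. Hence $\sum_{a\le j<t}\epsilon(j)\le\int_0^uq$, and
$$0\le E:=\epsilon(b-1)\le\epsilon(t-1)\le q(u).$$

For $t\le j<b$ we have $2r\epsilon(j)\le\epsilon(j-1)^2-\epsilon(j)^2$. By Step 1, either $r\ge\sigma$ or there is at most one such $j$. In both cases
$$\sum_{t\le j<b}\epsilon(j)\le d+\frac{q(u)^2-E^2}{2\sigma}.$$

Finally, $\sum_{0\le i<l}h(b+i)=E\ge l$, and $h(b+i)+i$ is nonincreasing for $0\le i<l$. Chebyshev's sum inequality gives
$$\sum_{j\ge b}\epsilon(j)=\sum_{0\le i<l}i\,h(b+i)\le\frac{(l-1)E}2-\frac{l^3-l}{12}\le\frac{lE}2-\frac{l^3}{12}.$$
Add the three estimates and use $lE/2-E^2/(2\sigma)\le\sigma l^2/8$. ∎

**Theorem 2.6.** *For any sequence of smooth nondegenerate threefolds in $\mathbb P^5$ with $d\to\infty$,*
$$\limsup\ \operatorname{reg}(X)/d<0.73 .$$
*If $3\le s\le\sqrt{d/3}$ along the sequence, then $\limsup\operatorname{reg}(X)/d<0.48$.*

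*Proof.* Pass to a subsequence along which the upper limit is a limit. By Proposition 2.1 and Lemma 1.6, we may assume that $s\to\infty$ and $s^2/d\to y<\infty$. By Theorem 2.2 it is then enough to bound $\limsup\tau/d$. For $a\ge2$, Propositions 2.4 and 2.5 give
$$(a-1)(\tau-2)\le(a+1)d-\frac{dc}2+\max\Psi,\tag{2.6.1}$$
where the maximum is taken over $0\le l\le u$ with $q(u)\ge0$.

*Case I: $y\le64/49$.* Take $\sigma=s$ and $a=\lfloor xs\rfloor$, with $0<x<1$ fixed. The terms of $\Psi$ involving $l$ are at most $s^3/24$. The terms involving $u$ have derivative $q(u)(1-(a+u)/s)$. Since $q(s-a)>0$, they are largest at $u=s-a$. Evaluating there, we get
$$\max\Psi\le\frac{d^2}{2s}+\frac{ds(1-x)^2}2+\frac{s^3x^2(6-8x+3x^2)}{24}+o(ds).$$
Insert this and Lemma 1.7(2) in (2.6.1). The terms $d^2/(2s)$ cancel, and
$$\limsup\frac\tau d\le\beta(x,y):=1-\frac1{2x}\Big(\rho(y)-(1-x)^2-\frac{y\,x^2(6-8x+3x^2)}{12}\Big).$$
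The function $\beta$ increases with $y$. Since $\rho(64/49)>0.572$ and $\rho(1/3)>0.791$, we find
$$\beta(2/3,\,64/49)<0.727,\qquad\beta(1/2,\,1/3)<0.479 .$$
This settles Case I and the second assertion.

*Case II: $y>64/49$.* Take $\sigma=\frac87\sqrt d$ and $a=\lfloor\sqrt d\rfloor$, and write $u=w\sqrt d$. For large $d$, the condition $q(u)\ge0$ forces $w\le3/4$. As $u<\sigma$, we have
$$\Psi(u,l)\le\Psi(u,u)=(\psi(w)+o(1))\,d^{3/2},\qquad\psi(w)=\tfrac7{16}+w\Big(\tfrac18-\tfrac5{14}w+\tfrac3{16}w^2+\tfrac7{64}w^3\Big).$$
For $0\le w\le1/3$ we have $\psi(w)\le\frac7{16}+\frac w8-0.28w^2<0.452$. On $[1/3,3/4]$ the cubic in parentheses is convex, and it is less than $(1-w)/20$ at both endpoints. So there $\psi(w)\le\frac7{16}+\frac1{80}=0.45$.

By (2.6.1) and Lemma 1.8,
$$\limsup\tau/d\le1-\tfrac12\sqrt{23/11}+0.452<0.7291 .\qquad∎$$

Theorem 1 is an immediate consequence.

## 3. The Optimal Bound and Extremal Examples

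For $n\ge4$ the bundle $\mathcal E$ of Theorem 1.4 gives a better bound for $\tau$. We use the standard construction for families of lines (see [OSS]).

**Proposition 3.1.** *If $n\ge4$, then*
$$\tau\le\frac{3-\sqrt5}2\,d+\frac d{s-1}+2\sqrt d+2 .$$

*Proof.* Put $d'=d-c-1=c_2(\mathcal E)$. Let $\gamma:\Gamma\to\mathbb P$ have degree $\delta>0$ and image not contained in $X$. Let $p$ be a general point of the image. Write $\mathcal O(a)\oplus\mathcal O(b)$, with $a\ge b$, for the restriction of $\mathcal E$ to a general line through $p$. Thus $a+b=c>0$.

*Step 1: $d'\ge ab$ and $\lambda(\gamma)/\delta\le d'-ab+a+1$.* The saturation of $\gamma^*\mathcal O(-1)$ in $\gamma^*\mathcal E$ is a line subbundle $\mathcal L$ of degree $\lambda(\gamma)-\delta$. Let $\pi:\Sigma\to\Gamma$ be the ruled surface of lines joining the points of $\Gamma$ to a general point of $\mathbb P$. We have $H^2=\delta$ on $\Sigma$. There is a contracted section $\Gamma_0$, and a section $\Gamma_1$ mapping by $\gamma$.

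Pull $\mathcal E$ back to $\Sigma$ and put $U=\pi_*\mathcal E(-a)$. Restriction to $\Gamma_0$ embeds $U$ in $\mathcal O_\Gamma^2$. So all subsheaves of $U$ have degree at most $0$. Write $\deg U=-k$.

Suppose $a>b$. Then $U$ has rank one, and $\pi^*U(a)\to\mathcal E$ vanishes on a finite scheme, say of length $w$. Computing $c_2$ gives
$$(d'-ab)\delta=k(a-b)+w\ge k+w .$$
On $\Gamma_1$, the bundle $\gamma^*\mathcal E$ is an extension of line bundles of degrees $a\delta-k+w'$ and $b\delta+k-w'$, with $0\le w'\le w$. Hence $\deg\mathcal L\le a\delta+(d'-ab)\delta$.

Suppose $a=b$. Then $U$ has rank two and $R^1\pi_*\mathcal E(-a)$ is torsion. Riemann–Roch gives $0\le k\le(d'-ab)\delta$. The map $U\to(\gamma^*\mathcal E/\mathcal L)(-a)$ is nonzero, and its image has degree at least $-k$. Its target has degree $a\delta-\deg\mathcal L$, so the same bound holds.

*Step 2: $d'\ge b^2+(s-1)(a-b)$.* By Step 1 we may assume $a>b$. The blow-up of $\mathbb P$ at $p$ is a $\mathbb P^1$-bundle over $\mathbb P^{n+1}$. Let $h$ be the hyperplane class of the base. The direct image of $\mathcal E(-a)$ is reflexive of rank one, say $\mathcal O(-\nu)$. This gives a section of $\mathcal E(-aH+\nu h)$ which vanishes on no divisor. Therefore
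$$0\le c_2\big(\mathcal E(-aH+\nu h)\big)\cdot h^n=d'-ab-\nu(a-b).$$
The section induces a section of $\mathcal E(\nu-a)$ on $\mathbb P$. Its image in $\mathcal I_X(\nu+b+1)$ is nonzero, because on a line $\mathcal O(a)$ has no nonzero map to $\mathcal O(-1)$. So $\nu\ge s-1-b$, and Step 2 follows.

In particular $d'>0$, $b\le\sqrt d$ and $a-b\le d/(s-1)$. Hence
$$a\le\sqrt d+\frac d{s-1},\qquad c\le2\sqrt d+\frac d{s-1}.\tag{3.1.1}$$

*Step 3: $d'-ab\le\frac{3-\sqrt5}2\,d$.* By (1.7.1) with $i=3,4$,
$$c^2\ge2d',\qquad c^4-3c^2d'+d'^2\ge0,\qquad(s-1)(c^3-2cd')\ge d'(c^2-d').$$
The first two inequalities give $d'/c^2\le(3-\sqrt5)/2$. Put $b_0=d'/c<c/2$. The third inequality reads
$$(s-1)(c-2b_0)\ge d'-b_0^2=b_0(c-b_0),$$
so $s-1\ge b_0$.

The function $\varphi(x)=x^2+(s-1)(c-2x)$ is strictly decreasing for $x\le s-1$. By the last display and Step 2, $\varphi(b_0)\ge d'\ge\varphi(b)$. Hence $b_0\le b\le c/2$, and
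$$d'-ab\le d'-b_0(c-b_0)=b_0^2\le\tfrac{3-\sqrt5}2\,d' .$$

Steps 1 and 3, together with (3.1.1), give the required bound for curves not contained in $X$. For curves in $X$ we have $\lambda(\gamma)/\delta=c+2$, and (3.1.1) applies again. ∎

*Proof of Theorem 2.* By Theorem 1.5, it suffices to show that $\operatorname{reg}(X)<d/2$ when $s\ge3$ and $d$ is large. For $n=3$ this is the second assertion of Theorem 2.6.

Let $n\ge4$. If $3\le s\le9$, apply Proposition 2.1. If $s\ge10$, then Theorem 2.2, Lemma 1.6 and Proposition 3.1 give
$$\operatorname{reg}(X)\le0.494\,d+\big((n+2)^2+2\big)\sqrt d+2 .\qquad∎$$

**Remark 3.2.** By Examples 2.0 and Theorem 1, for large $d$ the maximal regularity of a smooth nondegenerate threefold of degree $d$ in $\mathbb P^5$ lies between $\lfloor d/2\rfloor+1$ and $0.73\,d$. By Theorem 2 and Lemma 1.6, a threefold of large degree exceeding the lower value would have $\sqrt{d/3}<s\le5\sqrt d$.

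*Proof of Corollary 3.* An $m$-regular variety is $k$-normal for $k\ge m-1$, so the first statement follows from Theorem 1. If $\operatorname{reg}(X)\ge d-r$, then $d\le\max(d_0,r/0.27)$. Smooth threefolds of bounded degree in $\mathbb P^5$ form finitely many families. ∎
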